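\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sjo}{M^{\infty,1}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of convergence for a time slicing approximation]{A short proof of the convergence of a time slicing approximation for Feynman path integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trapasso introduced a time slicing approximation for the Schr\"odinger equation with a quadratic Hamiltonian perturbed by a symbol in the Sj\"ostrand class, and proved that it converges in that class with an error of the order of the mesh size. We give a simpler proof. The approximate symbol is obtained from the Dyson series of the exact one by multiplying pointwise those factors whose times fall in the same slice. The error is therefore controlled by the volume of the set where two times share a slice. No short-time error estimate, stability bound or composition law is needed. We also prove the inequalities for the Sj\"ostrand class on which the argument rests, with explicit constants, and deduce the convergence of the integral kernels.
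\end{abstract}
\maketitle

\section{Introduction}

One way to give a meaning to a Feynman path integral is to cut the time interval into slices, replace the evolution on each slice by an explicit operator, and let the mesh tend to zero. Nelson \cite{Nelson} obtained strong convergence in $L^2$ from the Trotter formula. Fujiwara \cite{Fujiwara} used oscillatory integral operators and proved convergence in operator norm for smooth potentials. This note concerns the scheme of Trapasso \cite{Trapasso}, which allows rough potentials and converges at the level of Weyl symbols.

\subsection{The role of Gabor analysis}
Nicola and Trapasso \cite{NT19,NT20} showed that the Sj\"ostrand class \cite{Sjostrand} is well suited to path integrals with potentials of low regularity; see also their monograph \cite{NTbook}. To define it, write $\pi(x,\xi)f(y)=e^{2\pi i\xi\cdot y}f(y-x)$, in any dimension. The Gabor transform of a temperate distribution $u$ with a Schwartz window $\Psi\ne0$ is $V_\Psi u(z,\zeta)=\la u,\pi(z,\zeta)\Psi\ra$. The Sj\"ostrand class $\Sjo=\Sjo(\rdd)$ consists of all $u\in\cS'(\rdd)$ with
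\[
\|u\|_\Psi\coloneqq\int_{\rdd}\sup_{z\in\rdd}|V_\Psi u(z,\zeta)|\,d\zeta<\infty .
\]
It is a Banach space, and all windows give equivalent norms \cite[Chapter 11]{Gbook}. We fix
\[
\Phi(z)=2^de^{-2\pi|z|^2},\qquad \|u\|\coloneqq\|u\|_\Phi .
\]

\subsection{The Schr\"odinger equation}
Consider
\begin{equation}\label{eq:schr}
i\partial_t\psi=2\pi(Q^\w+\sigma_t^\w)\psi,\qquad \psi(s)=f,
\end{equation}
where $Q$ is a real quadratic form on $\rdd$ and $u^\w$ is the Weyl operator with symbol $u$. We assume throughout that
\begin{equation}\label{eq:hyp}
t\mapsto\sigma_t\ \text{is weakly continuous in }\cS'(\rdd),\qquad \sup_{t\in\bR}\|\sigma_t\|<\infty .
\end{equation}
The narrow continuity assumed in \cite[Definition 2.3]{Trapasso} means weak continuity together with a bound $\sup_z|V_\Phi\sigma_t(z,\cdot)|\le h$, with $h\in L^1$ independent of $t$. It therefore implies \eqref{eq:hyp}. The symbols $\sigma_t$ may be complex-valued.

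Let $S_t$ be the Hamiltonian flow of $Q$, a one-parameter group of symplectic matrices. The operators $U_0(t,s)=e^{-2\pi i(t-s)Q^\w}$ are unitary, preserve $\cS(\rd)$, and satisfy the classical covariance formula \cite[Chapters 2 and 4]{Folland}
\begin{equation}\label{eq:cov}
U_0(t,s)^{-1}u^\w U_0(t,s)=(u\circ S_{t-s})^\w,\qquad u\in\cS'(\rdd).
\end{equation}
Put $b(\tau,s)=\sigma_\tau\circ S_{\tau-s}$, and let $\#$ be the Weyl product, $(u\#v)^\w=u^\w v^\w$. The propagator of \eqref{eq:schr} is constructed as usual by iterating Duhamel's formula. In view of \eqref{eq:cov} it is $U(t,s)=U_0(t,s)a(t,s)^\w$, where $a(t,s)$ is the Dyson series
\begin{equation}\label{eq:a}
a(t,s)=1+\sum_{n\ge1}(-2\pi i)^n\int_{t>\tau_1>\dots>\tau_n\ge s}b(\tau_1,s)\#\cdots\#b(\tau_n,s)\,d\tau .
\end{equation}

\subsection{Discussion of the main results}
The short-time propagator of \cite{Trapasso} is
\[
E(t,s)=U_0(t,s)e(t,s)^\w,\qquad e(t,s)=\exp\Big(-2\pi i\int_s^tb(\tau,s)\,d\tau\Big),
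\]
where the exponential is taken pointwise. For a subdivision $\Omega\colon s=t_0<\dots<t_L=t$, with mesh $\omega(\Omega)=\max_j(t_j-t_{j-1})$, set
\begin{gather*}
E(\Omega;t,s)=E(t_L,t_{L-1})\cdots E(t_1,t_0),\\
e(\Omega;t,s)=e_L\#\cdots\#e_1,\qquad e_j=e(t_j,t_{j-1})\circ S_{t_{j-1}-s}.
\end{gather*}
By \eqref{eq:cov} we have $E(t_j,t_{j-1})=U_0(t_j,s)\,e_j^\w\,U_0(t_{j-1},s)^{-1}$, and hence
\begin{equation}\label{eq:E}
E(\Omega;t,s)=U_0(t,s)\,e(\Omega;t,s)^\w .
\end{equation}
The following is \cite[Theorem 1.1]{Trapasso}, with an explicit constant.

\begin{theorem}\label{thm:main}
Fix $T>0$ and put
\[
\kappa=2\pi\,\sup_{\tau\in\bR}\|\sigma_\tau\|\,\max_{0\le\tau\le T}\det(\Id+S_\tau^\top S_\tau)^{1/2},\qquad C_T=\kappa^2Te^{\kappa T}.
\]
If $0<t-s\le T$ and $\Omega$ is any subdivision of $[s,t]$, then $a(t,s)$ and $e(\Omega;t,s)$ belong to $\Sjo$, and
\begin{equation}\label{eq:main}
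\|e(\Omega;t,s)-a(t,s)\|\le C_T\,\omega(\Omega).
\end{equation}
Consequently $e(\Omega;t,s)\to a(t,s)$ uniformly on $\rdd$ as $\omega(\Omega)\to0$, and
\begin{equation}\label{eq:mainop}
\|E(\Omega;t,s)-U(t,s)\|_{L^2\to L^2}\le C_T\,\omega(\Omega).
\end{equation}
\end{theorem}

The proof in \cite{Trapasso} follows \cite[Lemma 3.2]{Fujiwara} and its abstract form in \cite{NT19}. It first bounds $a(t,s)$ uniformly and shows that $a(t,s)-e(t,s)=O((t-s)^2)$. It then establishes a composition law for the exact symbols transported by the flow. Finally it writes each $e_j$ as an exact symbol plus a remainder, expands the product, and regroups each term into runs of exact symbols and runs of remainders. The familiar telescoping sum would shorten this last step, but would still need the local error estimate, the composition law and bounds for the partial products.

We replace all these steps by one observation. The symbol $e(\Omega;t,s)$ is itself given by the series \eqref{eq:a}, provided that factors whose times lie in the same slice are first multiplied pointwise. So the two integrands are \emph{equal} unless two of the $n$ times share a slice. As in the birthday problem, this happens on a fraction at most $\binom n2\omega(\Omega)/(t-s)$ of the domain. Summing over $n$ gives \eqref{eq:main}.

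The device has precedents. The relation between finite products and time-ordered series is classical in product integration \cite{GJ}. Terms with coinciding times are singled out when Dyson series are discretized for quantum algorithms \cite{KSB,LW}, and their contribution is estimated by a volume bound in, for instance, \cite{KLOS}. What we add is that the same bound accounts for the whole error of Trapasso's scheme, where two different products are mixed and the integrand need not be continuous in norm.

For completeness we also derive the statement on kernels, \cite[Theorem 1.2]{Trapasso}. As in the proof given there, the cutoff is smooth. Write $S_{t-s}=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ and, if $\det B\neq0$, put
\[
\phi(x,y)=\tfrac12DB^{-1}x\cdot x-B^{-1}x\cdot y+\tfrac12B^{-1}Ay\cdot y .
\]

\begin{theorem}\label{thm:ker}
Let $0<t-s\le T$ and $\det B\ne0$. The kernels of $U(t,s)$ and $E(\Omega;t,s)$ have the form
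\[
k=|\det B|^{-1/2}e^{2\pi i\phi}a',\qquad k_\Omega=|\det B|^{-1/2}e^{2\pi i\phi}e'_\Omega,
\]
with $a',e'_\Omega\in\Sjo$. For every $\chi\in C_c^\infty(\rdd)$,
\[
\|e'_\Omega-a'\|\le C_1\,\omega(\Omega),\qquad \|\cF[\chi(k_\Omega-k)]\|_{L^1}\le C_2\,\omega(\Omega),
\]
where $C_1=C_1(t-s)$ and $C_2=C_2(t-s,\chi)$. Moreover $k_\Omega\to k$ uniformly on $\rdd$ as $\omega(\Omega)\to0$.
\end{theorem}

The inequalities in Section \ref{sec:prel} are known, up to the values of the constants, and \cite{Trapasso} quotes them from the literature. We prove them so that no part of the work is left inside a citation. A reader who knows them can go directly to Section \ref{sec:proof}.

\section{Preliminary results}\label{sec:prel}

\subsection{Notation}
We write $\cF f(\xi)=\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and $J(x,\xi)=(\xi,-x)$. The bracket $\la\cdot,\cdot\ra$ is antilinear in its second entry, and $|X|$ is the Lebesgue measure of a set $X$. Let $g(x)=2^{d/4}e^{-\pi|x|^2}$ on $\rd$. Then $V_g\colon L^2(\rd)\to L^2(\rdd)$ is an isometry, and $f=\int V_gf(z)\,\pi(z)g\,dz$ in $\cS$ for $f\in\cS(\rd)$ \cite[Chapters 3 and 11]{Gbook}.

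\subsection{Weyl pseudodifferential operators}
The Weyl operator with symbol $u\in\cS'(\rdd)$ is defined by $\la u^\w f_1,f_2\ra=\la u,W(f_2,f_1)\ra$, where
\[
W(f_2,f_1)(x,\xi)=\int_{\rd}e^{-2\pi i\xi\cdot y}f_2(x+y/2)\,\overline{f_1(x-y/2)}\,dy .
\]
By the Schwartz kernel theorem, every continuous operator $\cS\to\cS'$ has a unique Weyl symbol. We have $W(g,g)=\Phi$, and a change of variable gives $W(\pi(w)g,\pi(z)g)=c\,\pi\big(\frac{w+z}2,J(w-z)\big)\Phi$, where $c=c(w,z)$ is continuous and $|c|=1$. Thus
\begin{equation}\label{eq:K}
K_u(w,z)\coloneqq\la u^\w\pi(z)g,\pi(w)g\ra=\bar c\;V_\Phi u\Big(\frac{w+z}2,J(w-z)\Big).
\end{equation}
In particular,
\[
\|u\|=\int_{\rdd}h_u(\zeta)\,d\zeta,\qquad\text{where}\quad h_u(\zeta)\coloneqq\sup_{w-z=\zeta}|K_u(w,z)| .
\]
The next lemma is due to Sj\"ostrand \cite{Sjostrand}. Its proof through \eqref{eq:K} is Gr\"ochenig's \cite{Gsjo}, in the continuous form used in \cite{CGNR}.

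\begin{lemma}\label{lem:weyl}
If $u,v\in\Sjo$, then $\|u^\w\|_{L^2\to L^2}\le\|u\|$ and $\|u\#v\|\le\|u\|\,\|v\|$.
\end{lemma}

\begin{proof}
For $f\in\cS$ we have $V_g(u^\w f)(w)=\int K_u(w,z)V_gf(z)\,dz$, so $|V_g(u^\w f)|\le h_u*|V_gf|$. Young's inequality gives the first bound. Hence $u\#v$ is well defined, and since $V_g$ preserves inner products,
\begin{equation}\label{eq:KK}
K_{u\#v}(w,z)=\int_{\rdd}K_u(w,y)K_v(y,z)\,dy .
\end{equation}
Thus $h_{u\#v}\le h_u*h_v$, and integration gives the second bound.
\end{proof}

\subsection{Some results on the Sj\"ostrand class}
If $u\in\Sjo$, the Fourier transform $V_\Phi u(z,\cdot)$ of $u\,\Phi(\cdot-z)$ is integrable. So $u$ is continuous, and
\begin{equation}\label{eq:inv}
u(z)=2^{-d}\int_{\rdd}e^{2\pi iz\cdot\zeta}\,V_\Phi u(z,\zeta)\,d\zeta,\qquad \|u\|_{L^\infty}\le2^{-d}\|u\| .
\end{equation}
A single computation gives both the pointwise algebra property of $\Sjo$ and the bound of Cordero and Nicola \cite[Proposition 3.1]{CN} for linear changes of variable.

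\begin{lemma}\label{lem:point}
If $u,v\in\Sjo$ and $S$ is a real $2d\times2d$ matrix with $\det S=1$, then
\[
\|uv\|\le\|u\|\,\|v\|,\qquad \|v\circ S\|\le\det(\Id+S^\top S)^{1/2}\,\|v\| .
\]
\end{lemma}

\begin{proof}
Put $\Psi=\Phi\circ S$ and $F=u\cdot(v\circ S)$. A change of variables gives $\|v\circ S\|_\Psi=\|v\|$. By the convolution theorem,
\[
V_{\Phi\Psi}F(z,\cdot)=V_\Phi u(z,\cdot)*V_\Psi(v\circ S)(z,\cdot),
\]
so $\|F\|_{\Phi\Psi}\le\|u\|\,\|v\|$. The Gaussian $\Phi\Psi$ has strictly smaller covariance than $\Phi$. Therefore $\Phi=(\Phi\Psi)*\Gamma$ for a positive Gaussian $\Gamma$, whose integral is
\[
\frac{\int\Phi}{\int\Phi\Psi}=2^{-d}\det(\Id+S^\top S)^{1/2}.
\]
The windows being real and even, it follows that $V_\Phi F(\cdot,\zeta)=V_{\Phi\Psi}F(\cdot,\zeta)*\Gamma$. Hence
\[
\|F\|\le2^{-d}\det(\Id+S^\top S)^{1/2}\,\|u\|\,\|v\| .
\]
Take $S=\Id$ for the first inequality. For the second take $u=1$, noting that $\|1\|=\|\hat\Phi\|_{L^1}=2^d$.
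\end{proof}

\subsection{Integrals of symbols}
Integrals of symbols are taken pointwise in $z$, and the rules we need are instances of Fubini's theorem. Call a family $(u_\tau)_{\tau\in X}$, indexed by a bounded Borel set $X\subset\bR^n$, \emph{admissible} if it is bounded in $\Sjo$ and $(\tau,z)\mapsto u_\tau(z)$ is Borel.

By \eqref{eq:inv} and \eqref{eq:K}, a bounded family is admissible if and only if $V_\Phi u_\tau$, or equivalently $K_{u_\tau}$, is Borel in $\tau$ at each point. (These functions are continuous in the other variables, so they are then jointly Borel, and suprema in $z$ may be taken over a countable set.) Thus $(\sigma_\tau)$ is admissible on bounded intervals. Pointwise products of admissible families are admissible by Lemma \ref{lem:point}, and so are Weyl products by Lemma \ref{lem:weyl} and \eqref{eq:KK}. The maps $u\mapsto V_\Phi u$ and $u\mapsto K_u$ commute with integration in $\tau$. From the definition of the norm and from \eqref{eq:KK} we therefore get, for admissible families,
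\begin{gather}
\Big\|\int_Xu_\tau\,d\tau\Big\|\le\int_X\|u_\tau\|\,d\tau,\label{eq:mink}\\
\Big(\int_Xu_\tau\,d\tau\Big)\#\Big(\int_Yv_\rho\,d\rho\Big)=\int_{X\times Y}u_\tau\#v_\rho\,d\tau\,d\rho .\label{eq:fub}
\end{gather}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $I_j=[t_{j-1},t_j)$ be the slices, and put $\beta(\tau)=-2\pi i\,b(\tau,s)$ for $s\le\tau<t$. By Lemma \ref{lem:point}, $\|\beta(\tau)\|\le\kappa$ and $\beta$ is admissible. For an interval $I$ let
\[
\Delta_n(I)=\{\tau\in I^n:\tau_1>\dots>\tau_n\},\qquad \Delta_n=\Delta_n([s,t)).
\]
Empty products and terms of order $n=0$ are equal to $1$, the unit for both products. In this notation \eqref{eq:a} reads
\[
a(t,s)=\sum_{n\ge0}\int_{\Delta_n}p_n(\tau)\,d\tau,\qquad p_n(\tau)=\beta(\tau_1)\#\cdots\#\beta(\tau_n).
\]
Since $S_{\tau-t_{j-1}}S_{t_{j-1}-s}=S_{\tau-s}$ and the pointwise product is commutative,
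\[
e_j=\exp\int_{I_j}\beta(\tau)\,d\tau=\sum_{n\ge0}\int_{\Delta_n(I_j)}\beta(\tau_1)\cdots\beta(\tau_n)\,d\tau .
\]
In each of these series the term of order $n\ge1$ has norm at most $(\kappa T)^n/n!$. So they converge absolutely in $\Sjo$, and $a(t,s),\,e(\Omega;t,s)\in\Sjo$.

Now multiply out $e_L\#\cdots\#e_1$, using \eqref{eq:fub}. The sets $\Delta_{n_L}(I_L)\times\dots\times\Delta_{n_1}(I_1)$ with $n_1+\dots+n_L=n$ form a partition of $\Delta_n$. Hence
\begin{gather*}
e(\Omega;t,s)=\sum_{n\ge0}\int_{\Delta_n}q_n(\tau)\,d\tau,\\
q_n(\tau)=\Big(\prod_{m:\,\tau_m\in I_L}\beta(\tau_m)\Big)\#\cdots\#\Big(\prod_{m:\,\tau_m\in I_1}\beta(\tau_m)\Big).
\end{gather*}
Let $n\ge1$ and delete the empty products from $q_n(\tau)$. Then $p_n(\tau)$ and $q_n(\tau)$ are both products of $n$ factors $\beta(\tau_m)$, so both have norm at most $\kappa^n$ by Lemmas \ref{lem:weyl} and \ref{lem:point}. They are equal outside the set
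\[
R_n=\{\tau\in\Delta_n:\text{two coordinates of $\tau$ lie in the same slice}\}.
\]
The set $R_1$ is empty. For $n\ge2$, two given coordinates lie in the same slice on a subset of the cube $[s,t)^n$ of volume at most $\omega(\Omega)T^{n-1}$. There are $\binom n2$ pairs, and the union of these subsets is invariant under permutations of the coordinates. So
\[
|R_n|\le\frac1{n!}\binom n2\,\omega(\Omega)\,T^{n-1}=\frac{\omega(\Omega)\,T^{n-1}}{2\,(n-2)!}.
\]
By \eqref{eq:mink} we conclude that
\[
\|e(\Omega;t,s)-a(t,s)\|\le\sum_{n\ge2}2\kappa^n|R_n|\le\kappa^2Te^{\kappa T}\,\omega(\Omega),
\]
which is \eqref{eq:main}. Uniform convergence follows from \eqref{eq:inv}. The bound \eqref{eq:mainop} follows from \eqref{eq:E}, Lemma \ref{lem:weyl} and the unitarity of $U_0(t,s)$. \qed

\subsection{Proof of Theorem \ref{thm:ker}}
Write $U_0=U_0(t,s)$ and $S=S_{t-s}$. For $r\in\Sjo$, define $r'\in\cS'(\rdd)$ by requiring that the Schwartz kernel of $U_0r^\w$ be $|\det B|^{-1/2}e^{2\pi i\phi}r'$. We claim that the linear map $r\mapsto r'$ is bounded on $\Sjo$. This is known \cite{CGNR,NT20}, and can be checked directly as follows.

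Take the Schwartz window $G=e^{-2\pi i\phi}(U_0g\otimes g)$. Given $X=(x,y)$ and $\Xi=(\xi,\eta)$, put
\[
w=(x,\xi+\nabla_x\phi(X)),\qquad z=(y,-\eta-\nabla_y\phi(X)).
\]
Since $\phi(Y)-\phi(Y-X)=\nabla\phi(X)\cdot Y-\phi(X)$, the function $e^{2\pi i\phi}\pi(X,\Xi)G$ equals $\pi(w)U_0g\otimes\overline{\pi(z)g}$ up to a constant of modulus one. Also $U_0^{-1}\pi(w)U_0=\pi(S^{-1}w)$ up to such a constant, by \eqref{eq:cov} applied to the symbol $Y\mapsto e^{2\pi iJw\cdot Y}$. Therefore
\[
|\det B|^{-1/2}\,|V_Gr'(X,\Xi)|=|\la U_0r^\w\pi(z)g,\pi(w)U_0g\ra|\le h_r(S^{-1}w-z).
\]
As $S$ is symplectic, $S(y,-\nabla_y\phi)=(x,\nabla_x\phi)$ and $S^{-1}(0,\xi)=(-B^\top\xi,A^\top\xi)$. So $S^{-1}w-z=(-B^\top\xi,A^\top\xi+\eta)$, which does not depend on $X$. Integration in $\Xi$ gives $\|r'\|_G\le|\det B|^{-1/2}\|r\|$, and the claim follows.

Apply the claim to $a(t,s)$, to $e(\Omega;t,s)$ and to their difference. With \eqref{eq:main} this gives $a',e'_\Omega\in\Sjo$ and $\|e'_\Omega-a'\|\le C_1\omega(\Omega)$. The kernels then converge uniformly by \eqref{eq:inv}. Finally, if $\chi\ne0$ and $\Theta=\bar\chi e^{-2\pi i\phi}$, then
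\[
\cF[\chi(k_\Omega-k)]=|\det B|^{-1/2}\,V_\Theta(e'_\Omega-a')(0,\cdot).
\]
The $L^1$ norm of this function is at most $|\det B|^{-1/2}\|e'_\Omega-a'\|_\Theta\le C_2\,\omega(\Omega)$. \qed

\end{document}
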